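# Regular Scalar Field Halos with Flat Rotation Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a free massive scalar field, distributed over infinitely many angular momentum multiplets, yields exact static solutions of Einstein's equations with asymptotically flat rotation curves. Every asymptotic speed below half that of light occurs. The halos are smooth and geodesically complete, obey the dominant energy condition, and have no growing spherical mode of finite energy. We find that a) the curve becomes flat when the multiplets hold equal numbers of particles, and b) for large boson mass, the mass function and rotation curve of a prescribed density such as $1/(r^2+r_c^2)$ are reproduced uniformly from the centre to infinity.

---

The rotation curves of spiral galaxies stay flat far beyond the luminous disc, and the matter responsible for this is still unidentified. A scalar field is among the simplest candidates. Guzmán and Matos [1] proposed modelling the halo by an exact solution of the Einstein-scalar equations, and found one with an exponential potential and an effective density $\propto1/(r^2+r_c^2)$. That solution is singular, and since its $g_{tt}$ and $g_{\varphi\varphi}$ are proportional, its circular geodesics are null. The spherical solution of [2] has a true flat curve, but it has a singular centre and negative energy density, and its speed is fixed by the exponent of the potential. In fact a regular, localized, attractive and stable spherical halo without Noether charge must have negative energy density somewhere [3]. In this letter we construct halos that carry charge and have none of these defects.

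The usual charged models are excited boson stars [4] and mixtures of states [5]. Alcubierre et al. introduced stars made of complete angular momentum multiplets and computed examples with a few multiplets [6]. Larger mixtures have been built numerically in Newtonian gravity [7]. On the rigorous side, Bizoń and Wasserman proved the existence of single-field relativistic stars [8]. The closest result to ours is that of Chávez Nambo and Sarbach [9]. By minimizing the energy at fixed charges they proved existence and radial orbital stability of Newtonian stars with finitely many multiplets, and they noted that the stability of the relativistic ones had not been analysed. All these objects have finite mass, so their curves end in a Keplerian fall. We know of no earlier proof that a massive scalar field supports a regular halo with an asymptotically flat curve.

A successful phenomenological halo is the Einstein cluster, a cloud of particles on circular orbits [10], which can fit galactic rotation curves [11]. We use it as a guide: the nodeless mode of angular momentum $\ell$ is the wave analogue of a shell of circular orbits. Most of our work consists in proving that infinitely many such modes settle into a cluster, starting from a regular centre.

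As in [1], we neglect baryons and take the space-time to be static. With $G=c=\hbar=1$ and $\mathcal R$ the scalar curvature, the action is

$$S=\int d^4x\sqrt{-g}\Big[\frac{\mathcal R}{16\pi}-\sum_{\ell=0}^\infty\sum_{j=-\ell}^{\ell}\big(|\nabla\Phi_{\ell j}|^2+m^2|\Phi_{\ell j}|^2\big)\Big],\tag{1}$$

and we set

$$ds^2=-\alpha^2dt^2+\frac{dr^2}{h}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \Phi_{\ell j}=\frac{R_\ell(r)e^{-i\omega_\ell t}Y_{\ell j}}{\sqrt{2\ell+1}}.\tag{2}$$

The resulting equations also describe one real quantum field with normal-ordered stress tensor, the $\Phi_{\ell j}$ being its occupied modes [6]. We measure lengths in units of $1/m$, except when comparing with a prescribed profile. Write

$$y=M/r,\quad h=1-2y,\quad \alpha=\sigma\sqrt h,\quad A=\sigma h,\quad \Pi_\ell=\omega_\ell R_\ell/A,\quad L_\ell^2=\ell(\ell+1),$$

$$K=\sum r^2(\Pi_\ell^2+R_\ell'^2),\qquad U=\sum(r^2+L_\ell^2)R_\ell^2,\qquad W_\ell=\alpha^2(1+L_\ell^2/r^2).$$

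The Einstein and Klein-Gordon equations are

$$M'=hK+U,\qquad \sigma'=2K\sigma/r,\tag{3}$$

$$(Ar^2R_\ell')'=(W_\ell-\omega_\ell^2)\,r^2R_\ell/A.\tag{4}$$

The angular Einstein equation follows from the Bianchi identity. The number of particles in a multiplet, in units of $m^{-2}$, is the charge $Q_\ell=2\int r^2\Pi_\ell R_\ell\,dr$. The radial pressure is $P/4\pi r^2$, with $P=hK-U$. Static observers measure on circular geodesics the speed $v$ given by $v^2=r\alpha'/\alpha$.

To choose the charges, take a mass profile $\mu\in C^1$ with $\mu(0)=0$, $\mu'>0$ and $\mu<r/6$. We require $\mu'$ to be comparable to $r^p$ near the origin for some $p>0$ (a core has $p=2$), and $\mu'\to y_\infty\in(0,1/6)$ at infinity. Its Einstein cluster has $y_*=\mu/r$ and $v_*^2=y_*/(1-2y_*)$. Define

$$\lambda(y)=\sqrt{\frac{y}{1-3y}},\qquad E(y)=\frac{1-2y}{\sqrt{1-3y}},\qquad f(y)=E\lambda_y=\frac{1-2y}{2\sqrt y\,(1-3y)^2}.\tag{5}$$

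The particles at radius $r$ have specific angular momentum $L=r\lambda(y_*)$, which increases with $r$ because $\lambda-y\lambda_y>0$ for $y<1/6$. Their rest mass per unit $L$, denoted $Q(L)$, is given by $d\mu=EQ\,dL$, that is,

$$\frac1Q=f(y_*)+\frac{E\,(\lambda-y_*\lambda_y)}{\mu'}.\tag{6}$$

Thus $Qf(y_*)<1$, and $Q$ is comparable to $\min(L^a,1)$ with $a=p/(p+2)$. As $L\to\infty$ it tends to

$$q=\frac{v_\infty(1-v_\infty^2)}{\sqrt{1+2v_\infty^2}},\qquad v_\infty^2=\frac{y_\infty}{1-2y_\infty},\tag{7}$$

and $Q\equiv q$ for the singular profile $\mu=y_\infty r$. As $v_\infty$ goes from $0$ to $1/2$, $q$ increases from $0$ to $1/f(1/6)=\sqrt6/8$.

We call $\mu$ *admissible* if $Q<\sqrt6/8$ everywhere. Since $Q<1/f<2v_*$, this is automatic when $v_*\le0.15$. Every $v_\infty<1/2$ belongs to an admissible cored profile: let $y_*$ rise to $\min(y_\infty,1/50)$, and then, if necessary, to $y_\infty$ so slowly in $\ln r$ that (6) stays close to (7).

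**Theorem.** *(a) Let $\mu$ be admissible and $Q_\ell=Q((\ell+1)/m)$. For every sufficiently large $m$, equations (3) and (4) have a solution with these charges and all $R_\ell>0$, such that:*

*(i) The space-time is smooth, centre included, and geodesically complete. It obeys the dominant energy condition, and $M<r/6$, $0<v<1$ for all $r>0$.*

*(ii) As $r\to\infty$, $v\to v_\infty$, $M/r\to y_\infty$ and $P\to0$.*

*(iii) For any radius $s$, it minimizes $M(s)$ among spherical initial data $(R_\ell,\Pi_\ell)$ that have $M\le r/6$, carry the same charges and agree with it for $r\ge s$. It has no exponentially growing spherical mode of finite energy.*

*(iv) $\sup_r\big(|M-\mu|/r+|v-v_*|\big)\to0$ as $m\to\infty$.*

*(b) There is an absolute $q_0>0$ such that, for every $m$ and every sequence $0<Q_\ell\le q_0$ with limit $q>0$, there is a solution with these charges satisfying (i)–(iii), with $v_\infty<1/2$ given by (7).*

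In both cases $Q_\ell\le1$, and there are constants $C_0$ and $a<1$, independent of $m$, with

$$C_0^{-1}\Big(\frac{\ell+1}{k+1}\Big)^a\le\frac{Q_\ell}{Q_k}\le C_0\qquad(\ell\le k).\tag{8}$$

From now on $C$ and $c$ are positive constants depending at most on $C_0$ and $a$. We drop the index $\ell$ when only one mode is involved.

In order to construct the solution, we first modify the equations so that collapse is impossible. Replace $h=1-2y$ by $h=\chi(y)$, where

$$\chi=1-2y\quad(y\le\tfrac16),\qquad \chi=\tfrac23\exp\Big(\frac1{144y^2}-\frac14\Big)\quad(y\ge\tfrac16).\tag{9}$$

This function is $C^{1,1}$, with $1/2<\chi\le1$ and $\kappa:=-\chi'/2\in(0,1]$. Moreover $w:=\kappa y/\chi\le1/4$. Replace also the second equation in (3) by $\sigma'=2\kappa K\sigma/r$. Nothing changes where $y\le1/6$, and we shall prove in the end that $y<1/6$ everywhere.

Keep only the modes $\ell\le n$, in a ball of radius $b\ge2n+2$ with $R_\ell(b)=0$. Regard $R_\ell$ and $\Pi_\ell$ as independent complex functions, with absolute values in $K$ and $U$, and fix the charges $2\,\mathrm{Re}\int r^2\bar\Pi_\ell R_\ell\,dr$. The right side of $M'=\chi(M/r)K+U$ is nonincreasing in $M$. Hence there is exactly one solution with $M(0)=0$; it increases with $K$ and $U$, and depends continuously on them in $L^1$.

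We minimize $M(b)$. Taking moduli and scaling down $\Pi_\ell$ to restore the charge does not raise it, so we may assume $R_\ell,\Pi_\ell\ge0$. Since $\chi>1/2$, a minimizing sequence is bounded in $H^1\times L^2$ of the ball. A weak limit has the same charges, by Rellich's theorem. The mass functions converge pointwise along a subsequence to some $\hat M$, and weak lower semicontinuity gives $d\hat M\ge[\chi(\hat M/r)K+U]dr$. By comparison, the limit fields have mass function at most $\hat M$, so they are a minimizer.

A variation supported away from the origin satisfies $(\sigma\,\delta M)'=\sigma(h\,\delta K+\delta U)$. The Lagrange equations, with multipliers $\omega_\ell$, are therefore $A\Pi_\ell=\omega_\ell R_\ell$ and (4). It follows that $\omega_\ell>0$ and $R_\ell>0$ in $(0,b)$.

We need estimates that do not depend on $n$ and $b$. The modified equations give

$$v^2=\frac{\kappa(y+P)}h,\qquad \frac{rA'}A=\frac{2\kappa(y-U)}h\le\frac12.\tag{10}$$

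The functions $\sigma$, $\alpha$ and $A$ agree within a factor 2, so

$$\sigma(r)\le\sigma(s)\le2\sigma(r)\sqrt{s/r}\qquad(r\le s).\tag{11}$$

Let $e_\ell$ and $P_\ell$ be the contributions of one multiplet to $M'$ and $P$, and $M_\ell=\int_0^re_\ell$. Let $d\nu_\ell=2\omega_\ell r^2R_\ell^2\,dr/(AQ_\ell)$ be the probability distribution of its charge. Multiplying (4) by $\eta^2R$, for a Lipschitz function $\eta$, we get

$$\int\Big[A^2\Big(\frac{(\eta R)'}{R}\Big)^2+(W-\omega^2)\eta^2\Big]d\nu=\int A^2\eta'^2\,d\nu.\tag{12}$$

There is no boundary term at the origin, because $rRR'$ is integrable by Hardy's inequality. The choice $\eta=1$ gives $\int\sigma e_\ell\,dr=\omega_\ell Q_\ell$. Choosing $\eta R$ to be a bump on an interval $I=[s,s+d]$ with $d\le s$ gives

$$\omega^2\le\sup_IW+Cd^{-2}\sup_IA^2.\tag{13}$$

In particular $\omega_\ell\le C\sigma(\ell+1)$.

First we show that the modes avoid the centre. By (11) there is an absolute $\delta\in(0,1)$ such that, with $r_\ell=\delta(\ell+1)$, we have $r^2(1+\omega^2/\alpha^2)\le L_\ell^2/2$ for $\ell\ge1$ and $r\le r_\ell$. In that range, (4) and $\sqrt2L_\ell\ge\ell+1$ imply

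$$J(r):=\int_0^r\sigma\big(hs^2R'^2+\tfrac12L_\ell^2R^2\big)ds\le Ar^2RR'\le\frac{rJ'}{\ell+1}.$$

Thus $J/r^{\ell+1}$ is nondecreasing. Since $\sigma e_\ell\le3J'$,

$$\int_0^r\sigma e_\ell\le3\omega_\ell Q_\ell\,(r/r_\ell)^{\ell+1}\qquad(r\le r_\ell).\tag{14}$$

In the same range $\sigma\ge c\,\omega_\ell\sqrt{r/r_\ell}$, so summing over dyadic intervals gives $M_\ell\le CQ_\ell(r/r_\ell)^{\ell+1/2}$. Beyond $r_\ell$ the mode adds at most $\omega_\ell Q_\ell/\sigma(r_\ell)\le CQ_\ell$.

For $\ell=0$, normalize $\sigma(1)=1$ and take $r\le1$. The energy bound and $A\ge c\sqrt r$ give $R_0\le C\sqrt{Q_0}\,r^{-3/4}$. The flux $Ar^2R_0'$ vanishes at the origin, since otherwise the energy would diverge. Integrating (4) then gives $|R_0'|\le C\sqrt{Q_0}\,r^{-3/4}$. Hence $R_0\le C\sqrt{Q_0}$ and $e_0\le CQ_0\sqrt r$. Altogether,

$$M_\ell(r)\le CQ_\ell\min\{1,(r/r_\ell)^{p_\ell}\},\qquad p_\ell=\max(\tfrac32,\ell+\tfrac12).\tag{15}$$

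Summing over $\ell$, and using (8) for the second bound,

$$y\le C\min(1,\sqrt r)\sup_\ell Q_\ell,\qquad y\le CQ_{\lfloor r\rfloor}.\tag{16}$$

The first of these constants is absolute. It follows that $\kappa\ge c$ and $\sigma(0)\ge c\sigma(1)$. Since $\omega_\ell^2\ge\inf W_\ell$ by (12), inequality (11) now gives $\omega_\ell\ge c\sigma(\ell+1)$.

Next we show that gravity is attractive, which is not obvious because $P$ has no definite sign. Equation (4) implies $(\alpha^2r^2P_\ell)'=R^2[r^4(\omega^2-W)]'$, and hence

$$rP'=\sum r^2R_\ell^2\Big(\frac{4\omega_\ell^2}{\alpha^2}-2\Big)-2(1+v^2)hK.\tag{17}$$

Consider the Komar mass $B=\sigma(M+rP)$. By (10), the terms containing $K$ cancel in $B'$, also for the modified equations. Moreover $B(0)=0$, since $P$ is integrable. Therefore

$$\alpha'=\frac{\kappa B}{r^2\sqrt h},\qquad B(r)=\sum\omega_\ell Q_\ell\int_0^r\Big(2-\frac{\alpha^2}{\omega_\ell^2}\Big)d\nu_\ell.\tag{18}$$

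Each integral is nonnegative. This is clear if $\alpha\le\sqrt2\,\omega$ on $(0,r)$. Otherwise $\alpha>\omega$ on $(r,b)$, because $\sigma$ is nondecreasing and $h>1/2$. As $\int_0^b(\omega^2-\alpha^2)d\nu\ge0$ by (12), we then have $\int_0^r(\omega^2-\alpha^2)d\nu\ge0$.

So $\alpha$ is nondecreasing. Then $\omega^2-\alpha^2$ changes sign at most once, and the last inequality holds for every $r$. Using also $\omega Q_\ell\,d\nu\le2\sigma e_\ell\,dr$, we obtain

$$\sum\omega_\ell Q_\ell\,\nu_\ell(0,r)\le B(r)\le4\sigma M,\qquad 0<v^2\le8y.\tag{19}$$

This attraction keeps the modes from escaping. Suppose that $\sum\omega_\ell Q_\ell\nu_\ell(0,s)\ge\omega_kN$, where $N\le s$ and $sN\ge C_1(k+1)^2$ with $C_1$ large. We claim that

$$\nu_k(4s,b)\le C/(sN).\tag{20}$$

Assume $4s<b$. By (18) and (19), $\alpha(3s)\ge\alpha(2s)+c\,\omega_kN/s$. By (13) on $[s,2s]$, $\alpha(2s)\ge\omega_k[1-C(k+1)^2/s^2]$. Hence $W_k-\omega_k^2\ge c\,\alpha(3s)^2N/s$ for $r\ge3s$. Inserting in (12) a function $\eta$ that rises from 0 at $3s$ to 1 at $4s$ proves (20).

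Put $d_k=(k+1)/Q_k$. We deduce that, for a large constant $\Lambda$,

$$\nu_k(s,b)\le\frac{Cd_k}{(k+1)^2s}\le\frac12\qquad(s\ge\Lambda d_k).\tag{21}$$

The flux $Ar^2R_0'$ starts at zero, decreases, possibly increases afterwards, and is nonpositive at $b$. So $R_0$ is nonincreasing, and $\nu_0(0,s)\ge c\,\nu_0(0,4s)$. Taking $4s$ to be the median of $\nu_0$ and $N=cQ_0$ in (20) shows that this median is at most $Cd_0$.

By (8) there is an integer $D$ such that $d_\ell\le d_k/4$ whenever $\ell+1\le(k+1)/D$. If $k+1\ge2D$, consider the modes with $(k+1)/2D\le\ell+1\le(k+1)/D$. There are at least $c(k+1)$ of them, each has $\omega_\ell Q_\ell\ge c\,\omega_kQ_k$, and by induction each has median at most $\Lambda d_k/4$. If $k+1<2D$, the mode $\ell=0$ alone has these properties. In both cases (20) applies at all radii above $\Lambda d_k/4$, with $N=c(k+1)Q_k$ and $c$ independent of $\Lambda$. This proves (21).

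Now let $n,b\to\infty$, with $\sigma(1)=1$. Each $\omega_\ell$ stays bounded above and below. By (4), $R_\ell$ and $Ar^2R_\ell'$ are equicontinuous on compact subsets of $r>0$. By (15), small radii and large $\ell$ contribute uniformly little to the mass in any bounded region. So a subsequence converges to a solution of the modified equations, with $K$ and $U$ converging in $L^1$ on bounded intervals. By (21) no charge is lost. All the estimates persist, and (12) with $\eta=1$ holds at least with the sign $\le$, by Fatou's lemma. Equation (4) bounds $e_\ell$ on $[r,2r]$ by $M_\ell(2r)/r$ times a power of $\ell+1$, for bounded $r$. The series therefore converge locally uniformly, and $M'=O(\sqrt r)$ at the origin.

In what follows we study the rotation curve, by means of the following statement.

*Take a sequence of these solutions, with the same $C_0$ and $a$, and radii $t\to\infty$. Suppose that $y\le1/6$ for $r\le t$, and that $Q_{\lfloor tL\rfloor}\to Q(L)$ locally uniformly for $L>0$, where $Q$ belongs to an admissible profile or to $\mu=y_\infty r$. Then $M(tr)/t\to\mu(r)$ for $0<r\le1$. Moreover $P(tr)\to0$ and $v(tr)\to v_*(r)$, locally uniformly for $0<r<1$.*

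To prove it, note that $\ln W_\ell$ is uniformly Lipschitz in $\ln r$ by (19), and that $W_\ell>2\omega_\ell^2$ for $r<c\ell$ by (11). Applying (13) near the infimum of $W_\ell$, with $d=s\,\ell^{-2/3}$, gives $\omega_\ell^2-\inf W_\ell\le C\omega_\ell^2\ell^{-2/3}$. Then (12) gives

$$\int\big[A^2(R'/R)^2+|W-\omega^2|\big]d\nu\le C\omega^2(\ell+1)^{-2/3}.\tag{22}$$

Consequently $\sigma e_\ell\,dr=\omega_\ell Q_\ell\,d\nu_\ell$ and $\sigma P_\ell\,dr=0$, up to measures of total variation $C\omega_\ell Q_\ell(\ell+1)^{-2/3}$.

Divide $r$ and $M$ by $t$, and normalize $\alpha(1)=1$. On a compact interval of $r>0$ only the modes with $\ell=O(t)$ matter, by (15), so $P\to0$ in $L^1_{\rm loc}$. Along a subsequence $\alpha$ converges locally uniformly and $M$ converges pointwise. The limit $M$ is monotone but might have jumps, which would be thin shells. By (10), $r\alpha'/\alpha=w(y)$ almost everywhere in the limit.

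Consider the modes with $\ell/t\to L$, and put $\gamma=\sqrt{1+L^2/r^2}$. By (14) and (21) they concentrate in $cL\le r\le CL/Q(L)$. By (22) they concentrate on the global minima of $\alpha\gamma$, and $\omega_\ell$ tends to the minimum value. Since $w\le1/4$, the function $\alpha/r$ is strictly decreasing, so these minima are ordered like $L$. Apart from countably many $L$, there is thus a single minimum $r(L)$. It is nondecreasing in $L$ and tends to zero with $L$. If $y_\pm$ are the one-sided limits of $y$ at $r=r(L)$, minimality gives

$$w(y_-)\le\frac{L^2}{r^2+L^2}\le w(y_+).\tag{23}$$

Let $g(y)=\int_0^y\chi^{-1/2}$. Before the limit, $(rg(y))'=\sum\sigma e_\ell/\alpha+g-yg_y$. In the limit the sum becomes the image $\Gamma$ of the measure $\gamma Q\,dL$ under $r(L)$. Hence $dM=\sqrt\chi\,d\Gamma$ away from jumps. A jump at $r$ is made of an interval $L_-<L<L_+$ and obeys

$$r\,[g(y_+)-g(y_-)]=\int_{L_-}^{L_+}\gamma Q\,dL.\tag{24}$$

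Define $\mathcal M(L)=M(r(L))$ away from jumps. Within a jump, define it by (24) with $L$ in place of $L_+$ and $\mathcal M/r$ in place of $y_+$. Then $\mathcal M(0)=0$ and

$$\frac{d\mathcal M}{dL}=Q\gamma\sqrt{\chi(\mathcal M/r)}\ \ge\ Q\,\mathcal E(\mathcal M/L),\qquad \mathcal E(x):=\inf_{z>0}\sqrt{\chi(xz)(1+z^2)}.\tag{25}$$

The function $\mathcal E$ is nonincreasing. The derivative of $\chi(xz)(1+z^2)$ has the sign of $z^2/(1+z^2)-w(xz)$. Also $y/\lambda(y)$ increases on $(0,1/6]$, and $w\le w(1/6)$. So for $x=y/\lambda(y)$ with $y\le1/6$, the infimum is attained at $z=\lambda(y)$ and equals $E(y)$.

Write $r_*(L)$, $y_*(L)$ and $\mathcal M_*(L)$ for the radius, compactness and mass of the target cluster at angular momentum $L$. By the definition of $Q$, $\mathcal M_*$ solves (25) with equality. Since $\mathcal E$ is nonincreasing, $\mathcal M\ge\mathcal M_*$.

We can now exclude a jump at any $r\le1$. There $y_-\le1/6$, and (23) shows that each $L$ in the jump is $r\lambda(\hat y)$ for some $\hat y\in[y_-,\min(y_+,1/6)]$. At $L_-$ we have

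$$ry_-\ge r_*y_*,\qquad r\lambda(y_-)\le r_*\lambda(y_*).$$

Dividing these gives $y_-\ge y_*(L_-)$, and then $r\le r_*(L_-)$. As $r_*$ is increasing, $\hat y\ge y_*(L)$ throughout the jump. Now $\ln f$ is convex, $Qf(y_*)<1$ by (6), and $Qf(1/6)<1$ by admissibility. Hence $Qf(\hat y)<1$, and

$$\int_{L_-}^{L_+}\gamma Q\,dL=r\int\frac{Qf(\hat y)\,d\hat y}{\sqrt{1-2\hat y}}<r\,[g(y_+)-g(y_-)],$$

which contradicts (24).

Without jumps, (23) says that $L=r\lambda(y)$ whenever $r(L)\le1$, so (25) is an equality there. Therefore $\mathcal M=\mathcal M_*$ and $r=r_*$ up to $\bar L=\sup\{L:r(L)\le1\}$.

It remains to exclude a gap between $r_*(\bar L)\le1$ and $r(\bar L+)\ge1$. Both radii minimize $\alpha\gamma$ for $L=\bar L$. Between them $M$ would be constant with $y<1/6$, so $r\lambda(y)$ would exceed $\bar L$ and $\alpha\gamma$ would strictly increase. This is impossible. Thus the limit is $M=\mu$ on $(0,1]$, with no jump at $r=1$.

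Since $\mu$ is continuous, the convergence of $M$ is locally uniform. By (17), $|P'|\le CM'/r$, so the $L^1$ convergence of $P$ is locally uniform too. Equation (10) then gives the convergence of $v$, and the statement is proved.

We can now remove the modification (9). In case (b), the first bound in (16) gives $y<1/8$ if $q_0$ is small. In case (a), suppose that for a sequence $m\to\infty$ the function $y$ first reaches $1/6$ at a radius $t$. By the second bound in (16), $t/m$ stays away from zero, so we may assume $t/m\to\tau\in(0,\infty]$. The statement above applies to the profile $\mu(\tau r)/\tau$, or to $y_\infty r$ if $\tau=\infty$. It gives a limit of $y(t)$ smaller than $1/6$, a contradiction. Our solutions therefore satisfy Einstein's equations.

The same statement, applied to one solution with $t\to\infty$, gives (ii). For (iv), take any sequence of radii $t$ as $m\to\infty$. If $t/m\to0$, then $y$ and $v$ tend to zero by (16) and (19), as do $y_*$ and $v_*$. Otherwise apply the statement at scale $2t$. The bound $0<v<1$ follows from (19), together with (iv) in case (a).

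To finish (i), recall that $M'=O(\sqrt r)$. The metric is thus of class $W^{1,5}$ in Cartesian coordinates, and the field equations hold weakly across the origin. In harmonic coordinates the static equations are elliptic, and the usual bootstrap gives smoothness [12]. The sum over $\ell$ is harmless: each step costs a power of $\ell$, while by (15) the local norms fall faster than any power. Each field obeys the dominant energy condition. Finally, $\alpha\ge\alpha(0)>0$ bounds the time and space components of the velocity along any geodesic, and the spatial metric is complete. So every geodesic is complete.

We turn to stability. A minimizer in a ball also minimizes $M(s)$ among data with the same charges that agree with it for $r\ge s$. Indeed, solutions of the mass equation do not cross in $[s,b]$, so a smaller $M(s)$ would give a smaller $M(b)$.

Given a competitor for the limit solution that changes finitely many multiplets, add the same change to the approximating minimizers. Restore the charges by adding to $\Pi_\ell$, for $r<s$, a multiple of the competitor's $R_\ell$. This multiple tends to zero, and $M(s)$ is continuous in $K$ and $U$, so the inequality passes to the limit. Any competitor is an $L^1$ limit of such finite ones. This proves the first part of (iii).

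For a perturbation $\xi=(\delta R_\ell,\delta\Pi_\ell)$ supported in $r<s$, the second-order part of $\sigma(s)M(s)-\sum\omega_\ell Q_\ell$, with $\sigma$ and $\omega_\ell$ unperturbed, is

$$\begin{aligned}H_2(\xi)={}&\sum\int\Big[Ar^2\big(|\delta\Pi|^2+|\delta R'|^2\big)+\sigma(r^2+L_\ell^2)|\delta R|^2-2\omega r^2\,\mathrm{Re}(\delta\bar\Pi\,\delta R)\Big]dr\\&-2\int\sigma\,\delta M\,\delta K\,\frac{dr}r.\end{aligned}\tag{26}$$

Finite energy means that the first two terms in the bracket have finite sum and integral, which we take as the squared norm. The third term is bounded in this norm by (12). For the last term we use the Cauchy-Schwarz inequality and the weighted Hardy inequality [13],

$$\int_0^\infty u_1\Big(\int_0^r\psi\Big)^2dr\le4\sup_r\Big(\int_r^\infty u_1\int_0^ru_2\Big)\int_0^\infty\frac{\psi^2}{u_2}\,dr,$$

with $\psi=(\sigma\delta M)'$, $u_1=M'/\sigma r^2$ and $u_2=\sigma M'$. The supremum is finite because $M<r/6$. So $H_2$ is bounded. By minimality and density, it is nonnegative on the space $X_0$ of perturbations with all $\delta Q_\ell=0$.

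Factor out the phases $e^{-i\omega_\ell t}$ and fix the time coordinate by $\delta\sigma/\sigma\to0$ at infinity. The linearized equations are then the Hamiltonian flow of $H_2$, for the symplectic form $\Omega$ of the fields. A mode $e^{\zeta t}\xi$ obeys $H_2(\cdot,\xi)=\zeta\,\Omega(\cdot,\xi)$.

Suppose $\mathrm{Re}\,\zeta>0$. The phase rotations of the multiplets lie in the kernel of $H_2$, and testing with them gives $\xi\in X_0$. Since $H_2(\bar\xi,\xi)$ is real and $\Omega(\bar\xi,\xi)$ is imaginary, both vanish. Nonnegativity then makes $H_2(\cdot,\xi)$, and hence $\Omega(\cdot,\xi)$, vanish on $X_0$. So $\xi$ is a combination of phase rotations, $H_2(\cdot,\xi)=0$, and finally $\xi=0$. This completes the proof of the theorem.

We may now compare with the density $\rho_0r_c^2/(r^2+r_c^2)$ sought in [1] and fitted to observations in [14]. It has

$$\mu=4\pi\rho_0r_c^2\,[r-r_c\arctan(r/r_c)],$$

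which is admissible whenever $v_\infty\le0.15$, far above any galactic speed. By (iv), its mass function and rotation curve are reproduced at all radii, to any accuracy, once $mr_c$ is large. The halo component of those fits is thus realized by a regular scalar field solution. Since $m$ only sets the unit of length, one and the same action supports every speed below $1/2$.

At galactic speeds (7) reads $q\simeq v_\infty$, so each outer multiplet carries the rest mass $\hbar v_\infty/Gm$. Also, since $P\to0$, the two weak-field potentials agree at large radii. These halos then bend light as cold dark matter with the same rotation curve does.

If finitely many multiplets $\ell\le n$ are kept, with charges below $q_0$, and only $b$ is sent to infinity, the same proof gives asymptotically flat solutions satisfying (i) and (iii). This establishes the existence and linear radial stability of the relativistic multi-$\ell$ boson stars of [6] in that range.

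The result has definite limits. The solutions are exact but not in closed form, and we have not computed $q_0$ or the threshold on $m$. The convergence in (iv) concerns the enclosed mass, not the pointwise density. Our stability statement covers only spherical perturbations and is not a nonlinear one. Non-spherical perturbations are a real question, since Newtonian stars made of a single multiplet with $\ell\ge2$ appear to be unstable to them [15]. Whether cosmological collapse produces these occupation numbers is also left open.
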